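\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Nb}{\overline{N}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Coh}{\mathrm{Coh}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\Psh}{\mathrm{Psh}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\hd}{\mathrm{hd}\,}
\newcommand{\tl}{\mathrm{tl}\,}
\newcommand{\wc}[1]{\langle #1\rangle}

\begin{document}

\title{Non-well-founded trees without natural numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
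\maketitle

\begin{abstract}
M-types are the final coalgebras of polynomial functors. Van den Berg
and De Marchi showed that, over a locally cartesian closed pretopos
with a natural number object, they are inherited by slices, by
coalgebras for a cartesian comonad, and by internal sheaves. We prove
this for every locally cartesian closed category, with no natural
numbers and no colimits, assuming only that monomorphisms have
M-types. The comonad need only preserve pullbacks, and the site is
arbitrary. We also determine how far natural numbers can be recovered
from M-types. Given finite disjoint sums, any finitely many objects
lie in a full subcategory which is closed under limits of finite
diagrams, finite sums, dependent products and M-types, and has a
natural number object. Nevertheless, the free locally cartesian closed
pretopos with M-types has no natural number object.
\end{abstract}

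\section{Introduction}

A signature, presented as a map $f:B\to A$ whose fibres are the
arities, determines two collections of trees. The well-founded ones
form its W-type, and all trees together form its M-type. The latter is
the home of streams, of processes that need not halt, and of the
pictures of Aczel's non-well-founded sets \cite{aczel}.

Van den Berg and De Marchi \cite{BM} studied M-types in locally
cartesian closed pretoposes with a natural number object. Their main
result is that M-types pass to slices, to coalgebras for a cartesian
comonad, and to sheaves on an internal site with pullbacks. They use
the natural numbers to speak of finite paths through a tree, and
exactness to treat sheaves. The other predicative constructions of
M-types known to us also start from an inductive type: natural numbers
for finitary signatures \cite{santocanale}, W-types \cite{AAG}, or
natural numbers together with a universe \cite{ACS}.

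In this paper we prove the closure theorem without any inductive type
and without any colimits (Theorem~\ref{main}). Let $\E$ be a locally
cartesian closed category in which every \emph{monomorphism} has an
M-type. Then every map has one, and the same holds in the slices of
$\E$, in the coalgebras for any pullback-preserving comonad, and in
the sheaves for any internal site.

One must then ask whether the natural numbers were there all along. In
a topos they would be, since they can be carved out of any object
$X\cong 1+X$ \cite{freyd}. Even predicatively they can appear
unexpectedly: Sattler and W\"arn \cite{SW}, improving a result of
Rose, construct them from the integers. For M-types the answer has two
sides. If $\E$ has M-types and finite disjoint sums, then it is a
directed union of full subcategories which are closed under this
structure and have natural number objects (Theorem~\ref{local}). In
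particular, the free such category has one. But once quotients of
equivalence relations are added, this fails: the free locally
cartesian closed pretopos with M-types has no natural number object,
and neither has its slice over any object that is non-empty in the
standard interpretation (Theorem~\ref{free}). So our closure theorem
is strictly more general than that of \cite{BM}, already for
pretoposes.

Several ideas below come from \cite{BM}: the coherent elements of a
partially defined coalgebra, their use on a cofree coalgebra, and the
use of finality to produce amalgamations. What changes is that
coherence is obtained by coinduction instead of from paths. Other
debts are acknowledged where they occur.

One point about sheaves needs care. In \cite{BM} it is taken as known
that they form a pretopos, whereas van den Berg
\cite[Section~5]{berg} later observed that the available proofs need
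further hypotheses. Our result on M-types in sheaves is
unconditional. We claim the pretopos structure only when an associated
sheaf functor exists.

\section{Setting the stage}

Throughout, $\E$ is a locally cartesian closed category with a
terminal object. We argue in its internal language, which has
dependent sums, dependent products and equality. Propositions are
subsingletons, and are closed under $\wedge$, $\to$, $\forall$ and
unique existence. The metatheory is classical, with choice.

A map $f:B\to A$ has a polynomial functor
$P_f(X)=\sum_{a\in A}X^{B_a}$. A $P_f$-coalgebra amounts to an object
$X$ with two maps
\[
\rho:X\to A,\qquad X\times_AB\to X,\quad (x,b)\mapsto x\cdot b,
\]
giving the \emph{root} and the \emph{children} of an element.
Morphisms are the maps that preserve both. This description mentions
only pullbacks, so any pullback-preserving functor acts on
coalgebras. The \emph{M-type} $M_f$ is the final $P_f$-coalgebra, and
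$\E$ \emph{has M-types} if $M_f$ exists for all $f$. A
\emph{$\Pi$-pretopos} is a locally cartesian closed pretopos; it is
not assumed to have a natural number object.

\subsection{Sorted trees}

The first lemma is not new. It is the dual of the construction of
dependent W-types by Gambino and Hyland \cite{GH}; compare
\cite{basold} and the equaliser in \cite[Section~3]{BM}. We give the
proof to record exactly what it uses.

\begin{lemma}\label{sorted}
Consider maps $I\xleftarrow{\sigma}B\xrightarrow{f}A\xrightarrow{\tau}I$.
If $f$ and $f\times I$ have M-types, then the dependent polynomial
functor $\Sigma_\tau\Pi_f\sigma^*$ on $\E/I$ has a final coalgebra.
\end{lemma}

\begin{proof}
The coalgebras of this functor form the full subcategory of those
$P_f$-coalgebras that are \emph{well-sorted}, meaning that
$\tau\rho(x\cdot b)=\sigma(b)$ for all $x$ and $b\in B_{\rho x}$. The
map to $I$ is $\tau\rho$. A $P_{f\times I}$-coalgebra is a
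$P_f$-coalgebra $X$ with an arbitrary labelling $X\to I$.

Label $M=M_f$ by $\tau\rho$. Make $M\times I$ a labelled coalgebra by
giving $(m,i)$ the root $\rho m$, the label $i$ and the children
$(m\cdot b,\sigma b)$. Let $\phi:M\to M_{f\times I}$ and
$\psi:M\times I\to M_{f\times I}$ be the induced morphisms, and put
\[
V=\{m\in M\mid \phi(m)=\psi(m,\tau\rho m)\}.
\]
If $m\in V$ and $b\in B_{\rho m}$, then
$\phi(m\cdot b)=\psi(m\cdot b,\sigma b)$. Comparing labels gives
$\tau\rho(m\cdot b)=\sigma b$, and hence $m\cdot b\in V$. So $V$ is a
well-sorted subcoalgebra of $M$.

Let $X$ be well-sorted and labelled by $\tau\rho$, and let $h:X\to M$
be the unique morphism. Both $h$ and $(h,\tau\rho):X\to M\times I$ are
morphisms of labelled coalgebras. Therefore
$\phi h=\psi(h,\tau\rho)$, and $h$ factors through $V$.
\end{proof}

\subsection{Working without paths}

A \emph{partial $P_f$-coalgebra} is an object $X$ with a subobject
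$D\subseteq X$ and maps $\rho:D\to A$ and $D\times_AB\to X$, the
second again written $x\cdot b$. These play the part of the
proto-coalgebras of \cite{BM}. A \emph{morphism} from a coalgebra $Z$
to $X$ is a map that factors through $D$ and preserves roots and
children. A subobject $C\subseteq D$ is \emph{closed} if it contains
all children of its elements; it is then a coalgebra.

\begin{lemma}\label{coh}
Suppose that every pullback of $f$ has an M-type. Then every partial
$P_f$-coalgebra $X$ has a closed subobject $\Coh(X)$ through which all
morphisms from coalgebras to $X$ factor.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{sorted} to
\[
X\xleftarrow{\ \cdot\ }D\times_AB\longrightarrow D\hookrightarrow X.
\]
The two M-types it requires belong to pullbacks of $f$. A coalgebra
for the resulting functor on $\E/X$ is precisely a $P_f$-coalgebra
with a morphism to $X$. Let $c:C\to X$ be the final one. The kernel
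pair $C\times_XC$, with componentwise children, is another such
object, and its two projections are morphisms to $C$ over $X$. They
are therefore equal, so $c$ is monic. Take $\Coh(X)=C$.
\end{proof}

\subsection{Existence of M-types}

When $f$ is monic, each node of a tree has at most one child. The next
result says that these non-branching trees already determine all the
others. We represent a tree by its responses to streams of directions,
in the spirit of the description of Mealy machines by causal stream
functions \cite{rutten}.

\begin{theorem}\label{monos}
If every monomorphism in $\E$ has an M-type, then $\E$ has M-types.
\end{theorem}

\begin{proof}
Fix $f:B\to A$. Let $S$ be the M-type of $\id_B$, the object of
streams. By Lambek's lemma each stream $\beta$ is uniquely of the form
$b::\beta'$, with $b=\hd\beta$ and $\beta'=\tl\beta$. Write $b^\omega$
for the constant stream at $b$.

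Let $L$ be the M-type of the monomorphism $m=(f,\id):B\to A\times B$.
An element $z$ of a $P_m$-coalgebra has a root $(a,b)$, and it has a
single child $z^+$ provided $f(b)=a$. If $X$ is a partial
$P_f$-coalgebra with domain $D$, then $X\times S$ is a partial
$P_m$-coalgebra with domain $D\times S$:
\[
\rho(x,\beta)=(\rho x,\hd\beta),\qquad
(x,\beta)^+=(x\cdot\hd\beta,\ \tl\beta).
\]
It is total when $X$ is.

We make $V=A\times L^S$ a partial $P_f$-coalgebra. Its domain is
\[
D=\{(a,\phi)\mid\forall\beta.\ \rho(\phi\beta)=(a,\hd\beta)\},
\]
and the root of $(a,\phi)$ is $a$. For $b\in B_a$ put
$(a,\phi)\cdot b=(a',\phi')$, where $\phi'(\beta)=\phi(b::\beta)^+$
and $a'$ is the first component of $\rho(\phi'(b^\omega))$.

Let $X$ be a $P_f$-coalgebra and $g=(g_0,g_1):X\to V$ a map. If $g$ is
a morphism, then $g_0=\rho$ and
\[
\rho(g_1(x)(\beta))=(\rho x,\hd\beta),\qquad
g_1(x\cdot b)(\beta)=g_1(x)(b::\beta)^+ .
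\]
Conversely, these three equations make $g$ a morphism: the one
remaining condition, on $g_0(x\cdot b)$, follows from the first
displayed equation at $(x\cdot b,b^\omega)$. The displayed equations
say that the transpose $X\times S\to L$ of $g_1$ is a morphism of
$P_m$-coalgebras. Hence there is exactly one morphism $g:X\to V$.

Pullbacks of $m$ are monic, so Lemma~\ref{coh} provides
$C'=\Coh(V\times S)$. Put
\[
C=\{v\in D\mid\forall\beta.\ (v,\beta)\in C'\}.
\]
Let $v\in C$ and $b\in B_{\rho v}$. For every $\beta$ we have
$(v,b::\beta)\in C'$, and so $(v\cdot b,\beta)\in C'$. Taking
$\beta=b^\omega$ shows that $v\cdot b\in D$, and thus $v\cdot b\in C$.
So $C$ is closed. Finally, for $g$ as above, $g\times S$ is a morphism
and so factors through $C'$. Hence $g$ factors through $C$, and $C$ is
the final $P_f$-coalgebra.
\end{proof}

\section{M-types and slicing}

Slices of $\E$ are locally cartesian closed, and reindexing preserves
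this structure. Their M-types are a special case of
Lemma~\ref{sorted}.

\begin{theorem}\label{slice}
If $\E$ has M-types, then so has every slice $\E/I$. For every
$x:J\to I$, the functor $x^*:\E/I\to\E/J$ preserves them.
\end{theorem}

\begin{proof}
Let $f:B\to A$ be a map over $I$, with $\tau:A\to I$. Its polynomial
functor on $\E/I$ is $\Sigma_\tau\Pi_f(\tau f)^*$, which has a final
coalgebra $M$ by Lemma~\ref{sorted}. If $Y$ is a coalgebra for $x^*f$
in $\E/J$, then $\Sigma_xY$ is a coalgebra for $f$ in $\E/I$. A map
$Y\to x^*M$ preserves roots and children if and only if its transpose
$\Sigma_xY\to M$ does. So $x^*M$ is final.
\end{proof}

\section{M-types and coalgebras}

We phrase the argument in terms of the forgetful functor. It need not
preserve the terminal object, and its right adjoint need not be
indexed. The coherent elements will be computed in $\E$ and then
carried back.

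\begin{theorem}\label{conservative}
Let $\D$ be locally cartesian closed, and let $U:\D\to\E$ be a
conservative functor that preserves pullbacks and has a right adjoint
$R$. If $\E$ has M-types, then so has $\D$.
\end{theorem}

\begin{proof}
Write $\eta$ and $\epsilon$ for the unit and counit. Being
conservative and pullback-preserving, $U$ preserves and reflects both
monomorphisms and inclusions between subobjects. In particular $\eta$
is monic, since $U\eta$ is split monic.

Fix $f:B\to A$ in $\D$ and let $M=M_{Uf}$. We make $RM$ a partial
$P_f$-coalgebra. Its domain $D\subseteq RM$ and its root map $D\to A$
are given by the pullback of $\eta_A:A\to RUA$ along
$R\rho:RM\to RUA$. The restriction of $\epsilon_M$ to $UD$ is then a
map over $UA$. The children map $D\times_AB\to RM$ is the transpose of
\[
U(D\times_AB)=UD\times_{UA}UB
\xrightarrow{\ \epsilon\times\id\ }M\times_{UA}UB
\xrightarrow{\ \cdot\ }M.
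\]

Let $X$ be a $P_f$-coalgebra, and let $g:X\to RM$ have transpose
$\hat g:UX\to M$. Then $g$ factors through $D$ and preserves roots if
and only if $R\rho\circ g=\eta_A\circ\rho$, that is, if and only if
$\hat g$ preserves roots. In that case the transposes of
$(x,b)\mapsto g(x\cdot b)$ and $(x,b)\mapsto g(x)\cdot b$ are
$(x,b)\mapsto\hat g(x\cdot b)$ and $(x,b)\mapsto\hat g(x)\cdot b$. So
$g$ is a morphism if and only if $\hat g$ is. By finality of $M$ there
is exactly one morphism $g:X\to RM$.

Now $URM$ is a partial $P_{Uf}$-coalgebra with domain $UD$. Let
$C=\Coh(URM)$, and let $C^\circ\subseteq RM$ be the pullback of
$RC\subseteq RURM$ along $\eta_{RM}$. By adjointness,
\begin{equation}\label{interior}
h:Z\to RM\text{ factors through }C^\circ
\iff Uh\text{ factors through }C.
\end{equation}
In particular $UC^\circ\subseteq C\subseteq UD$, so
$C^\circ\subseteq D$. Since $C$ is closed, the image under $U$ of the
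children map $C^\circ\times_AB\to RM$ factors through $C$. Hence
$C^\circ$ is closed, by \eqref{interior}. For $g$ as above, $Ug$ is a
morphism and so factors through $C$. Therefore $g$ factors through
$C^\circ$, and $C^\circ$ is the M-type of $f$.
\end{proof}

\begin{corollary}\label{comonad}
Let $G$ be a pullback-preserving comonad on $\E$. If $\E$ has M-types,
then the category $\E_G$ of coalgebras is locally cartesian closed and
has M-types. If $\E$ is moreover a pretopos, so is $\E_G$.
\end{corollary}

\begin{proof}
The forgetful functor $U:\E_G\to\E$ is conservative, has a right
adjoint, and creates pullbacks and colimits. The cofree coalgebra $G1$
is terminal. The induced functor $\E_G\to\E/G1$ is cartesian and
conservative and has a right adjoint, so it exhibits $\E_G$ as the
category of coalgebras for a cartesian comonad on $\E/G1$. Such a
category is locally cartesian closed \cite[A4.2.1]{elephant}, and
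Theorem~\ref{conservative} applies to $U$. The last assertion follows
because $U$ creates the limits and colimits occurring in the
definitions of disjoint sums and effective quotients; their stability
follows from local cartesian closure.
\end{proof}

\begin{remark}\label{presheaves}
The corollary covers glueing along a cartesian functor \cite{wraith}.
It also covers the category $\Psh(\CC)$ of presheaves on an internal
category $\CC$, which consists of the coalgebras for a cartesian
comonad on $\E/\CC_0$ \cite[A4.2.4]{elephant}.
\end{remark}

\section{M-types and sheaves}

Without images we cannot form the sieve generated by a family, and
without quotients there is no plus construction. Both can be avoided.
For objects $X$ and $J$ put
\[
X^{\wc J}=\{g\in X^J\mid\forall j,j'.\ g(j)=g(j')\}.
\]
If $J$ is a subsingleton, this is just $X^J$. Given a map $u:J\to K$,
call $X$ a \emph{$u$-sheaf} if, internally, the constant-function map
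$X\to X^{\wc{J_k}}$ is invertible for every $k\in K$. This is the
usual sheaf condition for all pullbacks of $u$. The following closure
properties are familiar from null types \cite{RSS}.

\begin{lemma}\label{null}
The $u$-sheaves are closed under finite limits and under dependent
products. If $A$ is a $u$-sheaf and $Y\to A$ is any map, then $Y$ is a
$u$-sheaf if and only if, internally, all fibres $Y_a$ are.
\end{lemma}

\begin{proof}
Fix $k\in K$. The functor $(-)^{\wc{J_k}}$ preserves finite limits. If
$A$ is a sheaf, an element of $Y^{\wc{J_k}}$ lies over the constant
function at a unique $a\in A$. Thus
$Y^{\wc{J_k}}\cong\sum_aY_a^{\wc{J_k}}$, compatibly with constant
functions, which gives the last assertion. Finally,
$(\prod_bY_b)^{\wc{J_k}}\cong\prod_bY_b^{\wc{J_k}}$. So for maps
$Y\to B\xrightarrow{f}A$ between sheaves, $\Pi_fY\to A$ has sheaves as
fibres, and $\Pi_fY$ is a sheaf.
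\end{proof}

\begin{proposition}\label{Msheaf}
Suppose $\E$ has M-types, and let $f:B\to A$ be a map. If $A$ is a
$u$-sheaf, then so is $M=M_f$.
\end{proposition}

\begin{proof}
By Theorem~\ref{slice} we may work in $\E/K$, and so assume $K=1$. For
$g\in M^{\wc J}$, the function $\rho\circ g$ is the constant function
at a unique $a\in A$. Put $\rho(g)=a$ and
$(g\cdot b)(j)=g(j)\cdot b$ for $b\in B_a$. This makes $M^{\wc J}$ a
coalgebra. Let $r:M^{\wc J}\to M$ be the unique morphism.

The constant-function map $c:M\to M^{\wc J}$ is a morphism, so
$rc=\id$. Next, $M^{\wc J}\times J$ is a coalgebra with
$\rho(g,j)=\rho g$ and $(g,j)\cdot b=(g\cdot b,j)$. Both
$(g,j)\mapsto g(j)$ and $(g,j)\mapsto r(g)$ are morphisms from it to
$M$. They are therefore equal, which says that $cr=\id$.
\end{proof}

\begin{corollary}\label{sheaves}
Suppose $\E$ has M-types, and let $\mathcal U$ be any class of maps.
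The full subcategory of objects that are $u$-sheaves for all
$u\in\mathcal U$ is locally cartesian closed and has M-types, computed
as in $\E$.
\end{corollary}

\begin{proof}
By Lemma~\ref{null} the subcategory is locally cartesian closed, and
the polynomial functor of any of its maps is the restriction of the
one on $\E$. By Proposition~\ref{Msheaf} it contains the final
coalgebra.
\end{proof}

An \emph{internal site} is an internal category $\CC$ with an
internally indexed collection of covering families
$c=(C_i\to C_c)_{i\in I_c}$. We do not require $\CC$ to have
pullbacks, nor the covers to compose. A presheaf is a \emph{sheaf} if
it satisfies the sheaf condition for the pullback of every cover along
every arrow. When covers are stable under pullback up to refinement,
as in \cite{BM,berg}, this is the usual notion
\cite[Section~C2.1]{elephant}. Writing $y$ for representables, the
sheaves are precisely the $u$-sheaves in $\Psh(\CC)$ for the map
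\[
u:\sum_c\sum_{i\in I_c}y(C_i)\longrightarrow\sum_cy(C_c).
\]
These internally indexed sums of representables are free presheaves,
and are formed with dependent sums alone. We can now collect our
results.

\begin{theorem}\label{main}
Let $\E$ be a locally cartesian closed category in which every
monomorphism has an M-type. Then each of the following is locally
cartesian closed and has all M-types:
\begin{enumerate}
\item $\E$ and its slices, where M-types are stable under reindexing;
\item $\E_G$, for any pullback-preserving comonad $G$;
\item $\Sh(\CC)$, for any internal site $\CC$.
\end{enumerate}
If $\E$ is a pretopos, then so are the categories in 1 and 2, and so
is $\Sh(\CC)$ whenever its inclusion in $\Psh(\CC)$ has a cartesian
left adjoint.
\end{theorem}

\begin{proof}
Combine Theorems~\ref{monos} and~\ref{slice} with
Corollary~\ref{comonad}. For sheaves, apply Corollary~\ref{sheaves} in
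$\Psh(\CC)$, using Remark~\ref{presheaves}. Slices and left exact
reflective subcategories of pretoposes are pretoposes.
\end{proof}

\section{M-types and natural numbers}

It remains to see whether the natural number object we have discarded
can be reconstructed. In this section $\E$ has M-types and finite
disjoint sums, and $2=1+1$. Let $\Nb$ be the M-type of an injection
$1\to2$, that is, the final coalgebra of $X\mapsto1+X$. The inverse of
its structure map is written $[0,s]:1+\Nb\to\Nb$.

\subsection{Cuts}

A \emph{cut} is a subobject $N\subseteq\Nb$ such that $0\in N$, and
$n\in N$ if and only if $sn\in N$. Cuts are closed under finite
intersections. We write $[n\in N]$ for the subsingleton expressing
membership. Passing to a smaller cut in order to gain some induction
is an idea from weak arithmetic, going back to Solovay (see
\cite{HP}).

A \emph{countdown} is a map $\nu:Z\to\Nb$ together with a map
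$p:Z_+\to Z$ satisfying $s(\nu pz)=\nu z$. Here $Z=Z_0+Z_+$ is the
decomposition according to whether $\nu z$ is zero or a successor. A
map $h:Z\to X$ is \emph{invariant} if $h(pz)=h(z)$ for $z\in Z_+$.
Call $X$ \emph{$N$-complete} if, for every countdown such that $\nu$
factors through $N$, each map $Z_0\to X$ has a unique invariant
extension to $Z$.

For any $X$, a countdown with an output map $o:Z_0\to X$ is the same
as a coalgebra for the functor $\Phi_X$ on $\E/\Nb$ given by
\[
(\Phi_XZ)_0=X,\qquad(\Phi_XZ)_{sn}=Z_n.
\]
This is the dependent polynomial functor of
$\Nb\xleftarrow{\id}\Nb\hookrightarrow X+\Nb\xrightarrow{[0,s]}\Nb$,
so it has a final coalgebra $(T_nX)_{n\in\Nb}$. The object
$\Nb\times X$ is a coalgebra with $p(sn,x)=(n,x)$ and $o(0,x)=x$. This
gives maps $\theta_n:X\to T_nX$, and we define
\[
N_X=\{n\in\Nb\mid\theta_n\text{ is invertible}\}.
\]
The structure isomorphisms $T_0X\cong X$ and $T_{sn}X\cong T_nX$
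identify $\theta_0$ with the identity and $\theta_{sn}$ with
$\theta_n$. So $N_X$ is a cut. In $\Set$, for instance, $T_nX=X$ for
finite $n$ and $T_\infty X=1$, whence $N_2=\NN$.

\begin{lemma}\label{complete}
Let $N$ be a cut.
\begin{enumerate}
\item $X$ is $N$-complete if and only if $N\subseteq N_X$.
\item If $X$ is $N$-complete, then $N_X$ consists of those $n$ for
which the constant-function map $X\to X^{[n\in N]}$ is invertible.
\item If $N'\subseteq N$ is a cut and $X$ is $N'$-complete, then $X$
is $N$-complete if and only if it is a sheaf for $N'\hookrightarrow N$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. For a countdown over $N$ with output $o$, the invariant extensions
of $o$ correspond to coalgebra morphisms into $N\times X$. So $X$ is
$N$-complete if and only if $N\times X$ is final among the
$\Phi_X$-coalgebras lying over $N$. The restriction of $TX$ to $N$ is
a subcoalgebra with that finality property. Hence the condition is
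that $\theta$ be invertible over $N$.

2. The family $X^{[n\in N]}$ is a $\Phi_X$-coalgebra, because
$[0\in N]=1$ and $[sn\in N]=[n\in N]$. A morphism into it from $(Z,o)$
is an invariant extension of $o$ to the countdown $\nu^{-1}(N)$, and
there is exactly one. So this family is $TX$. The constant-function
maps form a morphism from $\Nb\times X$, and so coincide with $\theta$.

3. Apply part 2 to $N'$, and then part 1.
\end{proof}

\begin{lemma}\label{recursion}
If $Y$ is $N$-complete, then for all $y:1\to Y$ and $g:Y\to Y$ there
is a unique $h:N\to Y$ with $h(0)=y$ and $h(sn)=g(hn)$.
\end{lemma}

\begin{proof}
Make $N\times Y^Y$ a countdown by $p(sn,k)=(n,kg)$, and let $H$ be the
invariant extension of $(0,k)\mapsto k(y)$. On the countdown
$N\times Y^Y\times Y^Y$, where $p$ leaves the last coordinate $l$
fixed, the maps $l(H(n,k))$ and $H(n,lk)$ are invariant and agree for
$n=0$. So they are equal. Put $h(n)=H(n,\id)$. Then $h(0)=y$ and
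\[
h(sn)=H(n,g)=g(H(n,\id))=g(hn).
\]
If $h'$ is another solution, then $(n,k)\mapsto k(h'n)$ is an
invariant extension of the same map. It equals $H$, and so $h'=h$.
\end{proof}

\subsection{Natural numbers for finitely many objects}

Write $\E_N$ for the full subcategory of $N$-complete objects.

\begin{theorem}\label{local}
Let $\mathcal X$ be a finite set of objects containing $2$, and let
$N=\bigcap_{X\in\mathcal X}N_X$. Then $\E_N$ contains $\mathcal X$ and
is closed under finite limits, finite sums, dependent products and
M-types. Moreover, $N$ is a natural number object in $\E_N$.
\end{theorem}

\begin{proof}
The first claim is Lemma~\ref{complete}(1). By the same lemma, any
finitely many objects are $N'$-complete for some cut $N'\subseteq N$.
By Lemma~\ref{complete}(3), each of them then lies in $\E_N$ if and
only if it is a sheaf for $u:N'\hookrightarrow N$. Apply this to the
inputs and the output of one of the listed operations, together with
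$2$. Closure under finite limits, dependent products and M-types
follows from Lemma~\ref{null} and Proposition~\ref{Msheaf}. A sum
$X+Y$ maps to $2$ with fibres $X$ and $Y$, so Lemma~\ref{null} also
gives binary sums. The initial object is the equaliser of the two
injections $1\to2$. In particular, $\Nb\in\E_N$.

By Lemma~\ref{recursion}, it remains to prove that $N\in\E_N$. Choose
$N'\subseteq N$ such that the object $N$ is $N'$-complete. The members
of $\mathcal X$ and $\Nb$ are then $u$-sheaves. By Lemma~\ref{null} it
suffices to show that each fibre $[n\in N]$ of $N\to\Nb$ is a
$u$-sheaf. So let $k\in N$, put $J=[k\in N']$, and assume that $J$
implies $n\in N$. We must deduce $n\in N$. For $X\in\mathcal X$ there
are isomorphisms
\[
X^{[n\in N]}\cong(X^J)^{[n\in N]}\cong X^{J\wedge[n\in N]}=X^J\cong X,
\]
all compatible with constant functions. Lemma~\ref{complete}(2) gives
$n\in N_X$. This holds for every $X\in\mathcal X$, so $n\in N$.
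\end{proof}

\begin{corollary}\label{criterion}
$\E$ has a natural number object if and only if some cut is contained
in every $N_X$. This is the case if either
\begin{enumerate}
\item $\E$ is generated by finitely many objects under finite limits,
finite sums, dependent products and M-types; or
\item $\E$ is a pretopos with coequalisers.
\end{enumerate}
In particular, the free locally cartesian closed category with finite
disjoint sums and M-types has a natural number object.
\end{corollary}

\begin{proof}
A cut contained in every $N_X$ is a natural number object, by Lemmas
\ref{complete}(1) and~\ref{recursion}. Conversely, let $N_0$ be a
natural number object. By induction, the canonical map $N_0\to\Nb$
factors through every $N_X$. Apply Theorem~\ref{local} to
$\{2,N_0\}$. The resulting cut $N$ and $N_0$ are both natural number
objects in $\E_N$, so they are isomorphic over $\Nb$. Hence
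$N\subseteq N_X$ for all $X$.

In case 1, apply Theorem~\ref{local} to the generators and $2$; then
$\E_N=\E$. In case 2, let $q$ be the coequaliser of
$\id,s:\Nb\to\Nb$, and let $N$ be the cut $\{n\mid qn=q0\}$. For any
$X$, the equivalence relation $n\in N_X\leftrightarrow n'\in N_X$ is
the kernel of a map. That map coequalises $\id$ and $s$, so it factors
through $q$. Hence $N\subseteq N_X$.
\end{proof}

\subsection{The free pretopos with M-types}

Call a functor \emph{structure-preserving} if it preserves finite
limits, finite sums, quotients of equivalence relations, dependent
products and M-types. Such a functor preserves $\Nb$ and commutes with
the formation of $N_X$, since these were built from the listed
operations (including through Lemma~\ref{sorted}).

Let $\F$ be the free $\Pi$-pretopos with M-types. It exists because
the structure is essentially algebraic. It admits a
structure-preserving functor to every $\Pi$-pretopos with M-types, and
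this functor is unique up to isomorphism. The sets of cardinality less
than $\beth_\omega$ form such a category $\Set_{<\beth_\omega}$. We
write $|X|$ for the interpretation there of an object or map $X$ of
$\F$.

We shall show that the cuts $N_X$ of $\F$ keep shrinking. For each $k$
we build a topos in which the interpretation of $\F$ is governed by
$\Set$ up to cardinality $\beth_k$, but has non-standard numbers. A
quotient at a higher type will detect these numbers.

For an object $Y$ with a point $0$ in a pretopos, factor the map
$Y+Y\to Y\times Y$ with components $y\mapsto(y,0)$ and
$y\mapsto(0,y)$ as a cover
\[
e_Y:Y+Y\to W(Y)
\]
followed by a monomorphism. An exponential $2^Z$ is always pointed by
the zero function.

Fix $k\geq1$, put $\lambda=\beth_k$, and let $Z$ be a set of
cardinality $2^\lambda$. Topologise $T=Z\cup\{\infty\}$ so that the
points of $Z$ are isolated and the neighbourhoods of $\infty$ are the
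complements of the subsets of $Z$ of cardinality at most $\lambda$.
Let $\G=\Sh(T)$, with constant sheaf functor $\Delta:\Set\to\G$. Call
a function \emph{small} if its fibres have cardinality at most
$\lambda$.

\begin{lemma}\label{space}
The functor $\Delta$ preserves finite limits and finite sums, and it
preserves $\Pi_f$ and $M_f$ for small $f$. For $Y=2^{\Delta Z}$, the
cover $e_Y$ has no section.
\end{lemma}

\begin{proof}
Finite limits and sums are preserved by any inverse image functor. In
$T$, an intersection of at most $\lambda$ open sets is open. So a
family of at most $\lambda$ locally constant functions is a locally
constant function into the product, and $\Delta$ preserves products of
at most $\lambda$ factors. It therefore preserves countable limits,
and $\Pi_f$ for small $f$. In both categories $M_f$ is the limit of
the chain $P_f^n(1)$, so $M_f$ is preserved too.

A section of $Y$ over an open set $V$ is a $Z$-indexed family of
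locally constant functions $V\to2$. Split $Z$ into sets $Z'$ and
$Z''$, each of cardinality greater than $\lambda$. Define $y\in Y(T)$
by letting $y_z$ be the characteristic function of the clopen set
$\{z\}$ if $z\in Z'$, and zero otherwise. The germ of $y$ is non-zero
at points of $Z'$ and zero at points of $Z''$.

Suppose $e_Y$ has a section, and let $\chi:W(Y)\to2$ record the
summand it chooses. Near $\infty$, the function $\chi(0,0)$ is
constant; by symmetry we may suppose that it chooses the first
summand. Then $\chi(0,y)$ chooses the first summand at the points of
$Z''$ near $\infty$. At points of $Z'$ it must choose the second. Both
sets meet every neighbourhood of $\infty$, so $\chi(0,y)$ is not
locally constant, a contradiction.
\end{proof}

Keep $Y=2^{\Delta Z}$, and write $e=e_Y$ and $W=W(Y)$.

\begin{lemma}\label{ultra}
There is a functor $\Gamma:\G\to\Set$, preserving finite limits and
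finite sums, such that $\Gamma e$ is not surjective and
$\Gamma\Delta\NN$ has an element $n$ which is not a numeral.
\end{lemma}

\begin{proof}
Consider the complemented subobjects $C\subseteq W\times\Delta\NN$
such that, for some $m$, the projection
\[
C\cap(W\times\Delta\{m,m+1,\dots\})\to W
\]
lifts through $e$. They form an ideal in the Boolean algebra of
complemented subobjects, since a finite union can be made disjoint.
The ideal is proper because $e$ has no section. Choose an ultrafilter
$\mathfrak u$ disjoint from it, and put
\[
\Gamma X=\mathop{\mathrm{colim}}_{C\in\mathfrak u}\G(C,X).
\]
This is a filtered colimit of representables, so it preserves finite
limits. It preserves finite sums because $\mathfrak u$ is an
ultrafilter. The class of the first projection is not in the image of
$\Gamma e$, since a lift on $C$ would put $C$ in the ideal. Let $n$ be
the class of the second projection. It is not a numeral, since each
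$W\times\Delta\{m\}$ lies in the ideal.
\end{proof}

Let $\Hh$ be the glueing along $\Gamma$. Its objects are triples
$(X,X_*,X_*\to\Gamma X)$ with $X$ in $\G$ and $X_*$ a set. It is a
topos with M-types, whose finite limits and small colimits are
computed componentwise (\cite{wraith} and Corollary~\ref{comonad}).
The projection $j^*:\Hh\to\G$ has the fully faithful right adjoint
$j_*X=(X,\Gamma X,\id)$. For the subterminal object
$O=(1,\emptyset)$, the constant-function map from an object to its
$O$-th power is the unit of $j^*\dashv j_*$. Put
$\nabla=j_*\Delta:\Set\to\Hh$.

\begin{lemma}\label{glue}
The functor $\nabla$ preserves finite limits, finite sums and
quotients of equivalence relations, and it preserves $\Pi_f$ and $M_f$
for small $f$. If $W'=W(2^{\nabla Z})$, then the map
$\nabla\NN\to\nabla\Nb\cong\Nb$ does not factor through $N_{W'}$.
\end{lemma}

\begin{proof}
The functor $j_*$ preserves finite limits, and it preserves finite
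sums because $\Gamma$ does. It preserves dependent products because it
is fully faithful with a cartesian left adjoint. It preserves M-types:
$j^*$ sends a $P_{j_*f}$-coalgebra $X$ to a $P_f$-coalgebra, and
morphisms $X\to j_*M_f$ correspond to morphisms $j^*X\to M_f$.
Quotient maps in $\Set$ split, so any cartesian functor preserves
quotients of equivalence relations in $\Set$. With Lemma~\ref{space},
this proves the first assertion.

We have $2^{\nabla Z}\cong j_*Y$. Since images are computed
componentwise,
\[
W'\cong(W,\ \mathrm{im}\,\Gamma e,\ \mathrm{im}\,\Gamma e\hookrightarrow\Gamma W).
\]
So the second component of the unit $W'\to(W')^O$ is not surjective.

In $\Hh$ the numerals $s^m0:1\to\Nb$ are pairwise disjoint. Their
union $N_0$ is a cut, and it is contained in every cut. By
Lemma~\ref{complete}, $N_{W'}$ thus consists of those $x$ for which
$W'\to(W')^{[x\in N_0]}$ is invertible.

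Consider the subobject $K=(\Delta\NN,\{n\})$ of $\nabla\NN$, with $n$
as in Lemma~\ref{ultra}. The first component of $N_0$ is $\Delta\NN$,
and its second component is the set of numerals. Hence the pullback of
$N_0$ along $K\to\Nb$ is $(\Delta\NN,\emptyset)=K\times O$. If
$K\to\Nb$ factored through $N_{W'}$, the map
$K\times W'\to K\times(W')^O$ would be invertible. Its second
component is not surjective, so there is no such factorisation.
\end{proof}

\begin{theorem}\label{free}
The free $\Pi$-pretopos with M-types $\F$ has no natural number
object. More generally, $\F/X$ has none whenever $|X|\neq\emptyset$.
\end{theorem}

\begin{proof}
Write $\Hh_k$, $\nabla_k$ and $W'_k$ for the data above, and let
$I_k:\F\to\Hh_k$ be structure-preserving.

First, $W'_k$ is in the image of $I_k$ up to isomorphism. In $\F$, let
$Z_1$ be the M-type of $\id_2$ and put $Z_{i+1}=2^{Z_i}$. Then $|Z_i|$
has cardinality $\beth_i$. By Lemma~\ref{glue} and induction on $i$,
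we have $I_kZ_i\cong\nabla_k|Z_i|$ for $i\leq k+1$. So the object
$W_k=W(2^{Z_{k+1}})$ of $\F$ satisfies $I_kW_k\cong W'_k$.

Next, let $\Hh_\infty$ be the category whose objects are sequences
$(X_k\in\Hh_k)_{k\geq1}$. Its maps are sequences of maps defined for
all large $k$, two being identified if they eventually agree. Each
instance of one of our universal properties involves only finitely
many objects and maps. Hence $\Hh_\infty$ is a $\Pi$-pretopos with
M-types, with the structure computed componentwise for large $k$. The
$I_k$ give a structure-preserving functor $\F\to\Hh_\infty$. The
$\nabla_k$ give a structure-preserving functor
$\Set_{<\beth_\omega}\to\Hh_\infty$, because each function in the
domain is small for all large $k$. By freeness of $\F$, the functors
$(I_k)_k$ and $(\nabla_k|{-}|)_k$ are isomorphic. In particular, on
any given finite diagram in $\F$, the functors $I_k$ and
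$\nabla_k|{-}|$ are isomorphic for all large $k$.

Now suppose that $|X|\neq\emptyset$ and that $N\to X$ is a natural
number object in $\F/X$. Recursion gives a map $N\to X\times\Nb$ over
$X$ that preserves zero and successor. Let $\nu:N\to\Nb$ be its second
component. By induction in $\F/X$, the map $\nu$ factors through $N_V$
for \emph{every} object $V$ of $\F$. The $m$-th numeral $X\to N$ is
sent by $\nu$ to the constant $s^m0$. As $|X|$ is non-empty, the
inclusion $\NN\to|\Nb|$ therefore lifts through $|\nu|$.

Choose $k$ so large that $I_k$ and $\nabla_k|{-}|$ are isomorphic on
the diagram consisting of $\nu$, $0$ and $s$. Then in $\Hh_k$ the map
$\nabla_k\NN\to\Nb$ factors through $I_k\nu$. In turn, $I_k\nu$
factors through $I_k(N_{W_k})=N_{W'_k}$. This contradicts
Lemma~\ref{glue}.
\end{proof}

\begin{remark}
By Corollary~\ref{criterion}, $\F$ does not have all coequalisers,
although it has quotients of equivalence relations. The statement
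about slices shows that no single axiom which is expressible in $\F$
and true in $\Set$ supplies the missing natural numbers.
\end{remark}

\section{Concluding remarks}

Theorem~\ref{main} shows that the stability of M-types is a purely
coinductive fact, depending on nothing beyond local cartesian closure.
Theorems~\ref{local} and~\ref{free} locate the boundary with
induction. With sums and dependent products, coinduction provides a
natural number object for any finitely generated part of the category.
With quotients of equivalence relations as well, even the free
category has none. With all coequalisers, a pretopos with M-types has
one globally.

Two limitations should be stated. First, we construct no colimits of
sheaves, and the pretopos clause for sheaves in Theorem~\ref{main} is
conditional. Second, in the presence of natural numbers, \cite{BM}
obtains the M-type of a map in a slice or in $\E_G$ from a
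\emph{single} M-type in $\E$. Our proofs use finitely many auxiliary
M-types in place of the natural numbers, and we do not know whether
these can be dispensed with.

\end{document}
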